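\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cE}{\mathcal E}

\title{A Simple Lift-and-Project Integrality Gap for Santa Claus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper is about the MaxMinDegree Arborescence (MMDA) problem, a central special case of the Santa Claus problem. Bamas [SODA'25] proved that on layered graphs of depth $3$, the assignment LP for MMDA keeps an integrality gap of $n^{\Omega(1)}$ after one round of the Sherali-Adams hierarchy. His proof uses a graph labeled by a set system, together with entropy estimates and concentration bounds.

We give a short and elementary proof of this theorem. The instance is a source attached to disjoint copies of one small gadget. The Sherali-Adams solution comes from a random edge set which never violates a packing constraint, and each covering constraint is verified in a few lines. The solution is exactly feasible, all vertices require the same out-degree, and the gap is $\Omega(n^{1/8})$ on graphs with $n$ vertices.
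\end{abstract}

\section{Introduction}

The subject of this paper is the Santa Claus problem, in which indivisible gifts are distributed among children with additive valuations, so as to maximize the smallest value that a child receives. Chakrabarty, Chuzhoy, and Khanna \cite{CCK09} obtained an $n^{\varepsilon}$-approximation in polynomial time for every fixed $\varepsilon>0$, and a polylogarithmic approximation in quasi-polynomial time. Much of the difficulty is already present in the \emph{MaxMinDegree Arborescence} (MMDA) problem of Bateni, Charikar, and Guruswami \cite{BCG09}. There, one looks for an arborescence, rooted at the source of a directed graph, in which each non-sink vertex $v$ has close to a prescribed number $k_v$ of children.

The natural relaxation of MMDA, the \emph{assignment LP}, has a polynomial integrality gap. On layered graphs of depth $\ell$, the gap becomes polylogarithmic after $\ell-1$ rounds of the Sherali-Adams hierarchy (see \cite{BCG09,CCK09} and the discussion in \cite{Bam25}). Bamas \cite{Bam25} asked whether a single round could suffice at every depth, and showed that it fails already at depth $3$. His instance adapts a Directed Steiner Tree construction of Li and Laekhanukit \cite{LL22}, and its analysis is delicate. This raises the following question.

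\begin{center}
\textit{How much structure does an instance need to fool one round of Sherali-Adams?}
\end{center}

\subsection{Our results}

We show that very little is needed, by giving a new proof of the main theorem of \cite{Bam25}.

\begin{theorem}[Main result, first proved in \cite{Bam25}]\label{thm:main}
For every sufficiently large $n$, there is a layered MMDA instance of depth $3$ and size $\Theta(n)$ in which all required out-degrees are $n^{\Omega(1)}$, and on which the assignment LP has integrality gap $n^{\Omega(1)}$ after one round of Sherali-Adams.
\end{theorem}

Concretely, for each integer $k\ge 3$ we build an instance with $\Theta(k^4)$ vertices and $\Theta(k^5)$ edges, in which every required out-degree is $k$ and the gap is at least $\sqrt k/2$. The relaxation is the same as in \cite{Bam25}, and the proof relies on no outside result. Our instance differs from that of \cite{Bam25}, and we do not reprove the secondary results of that paper on deeper graphs.

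\subsection{Our techniques}

\paragraph*{The construction.} Our gadget has a vertex $a$ with about $k^2$ children $b_i$. Each $b_i$ has one \emph{private} sink, and all of them share $2k$ \emph{public} sinks. An integral solution that enters $a$ runs out of public sinks, while a fractional one can take each $b_i$ with value $1/k$ and use only the private sinks. Up to the choice of constants, this is the depth-$2$ example of \cite[Appendix C]{Bam25}, where it serves as an instance that does \emph{not} survive one round. We hang about $k^2$ disjoint copies of it below a new source. The same use of copies appears in the configuration LP gap of \cite[Appendix B]{Bam25}, which follows Bansal and Sviridenko \cite{BS06}.

\paragraph*{Why does it work?} Round the fractional solution above by taking each edge $(a,b_i)$ independently. The weak point of this distribution is the event that $(a,b_i)$ is taken: given this event, $b_i$ needs $k$ sinks and has only one. Our observation is that with $k^2$ copies available, the source needs to enter each copy only with probability about $1/k$. The bad event for $b_i$ then has probability about $1/k^2$, and there are only about $k^2$ such events in a copy. So there is room to give every $b_i$ an equally likely outcome of its own, in which $(a,b_i)$ is taken, the source does not enter $a$, and $b_i$ receives \emph{all} the public sinks. Conditioned on $(a,b_i)$, this outcome has probability $1/2$, which repairs the constraint at $b_i$. To expose the bad outcome, one would have to condition on both $(s,a)$ and $(a,b_i)$, where $s$ is the source.

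\paragraph*{Comparison with the shadow distribution.} The idea of this repair comes from the \emph{shadow distribution} of \cite{Bam25}, where an observed edge has, with constant probability, triggered a subtree of its own. In that distribution the subtrees are triggered independently and may overlap. The overlaps are controlled by a Chernoff bound and by entropy estimates, and the constraints are verified up to polylogarithmic factors. Our outcomes within a gadget are mutually exclusive, so there is no overlap to control. A second set of entropy estimates is used in \cite{Bam25} to rule out integral solutions. Here that step is the inequality $d(d-1)\le 2k$.

\subsection{Further related works}

Splitting the sinks below a vertex into a small shared set and a few others for each child is also the idea behind the Directed Steiner Tree gaps of Zosin and Khuller \cite{ZK02} and of Li and Laekhanukit \cite{LL22}. For MMDA with uniform out-degrees, Bamas and Rohwedder \cite{BR23} gave a $\mathrm{poly}(\log\log n)$-approximation in quasi-polynomial time, which Li \cite{Li26} recently improved to a constant. Azar, Panigrahi, and Vardi \cite{APV26} ruled out polylogarithmic approximations in polynomial time for MMDA and Santa Claus, assuming the Almost-Exponential Time Hypothesis. Their result is conditional and concerns graphs of growing depth. We know of no earlier proof of Theorem~\ref{thm:main} other than the one in \cite{Bam25}.

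\subsection{Overview of the paper}

Section~\ref{sec:prelim} defines the problem and the relaxation. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:future} lists two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem definition}

We write $\delta^+(v)$ and $\delta^-(v)$ for the sets of edges leaving and entering $v$, and $x(F)=\sum_{e\in F}x_e$.

\paragraph*{Input.} We are given a directed graph $G=(V,E)$ with layers $L_0,\dots,L_\ell$, in which every edge goes from one layer to the next. The number $\ell$ is the \emph{depth}. The layer $L_0$ consists of the source $s$, and $L_\ell$ is the set of sinks. Each non-sink vertex $v$ has a required out-degree $k_v$.

\paragraph*{Output.} A set $T\subseteq E$ is an \emph{$\alpha$-approximate solution} if no vertex is entered by two edges of $T$, and $|T\cap\delta^+(v)|\ge k_v/\alpha$ holds for $v=s$ and for every non-sink vertex $v$ entered by $T$. A relaxation has \emph{integrality gap at least $\gamma$} on an instance if it is feasible, while every $\alpha$-approximate solution has $\alpha\ge\gamma$.

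\subsection{Relaxations of the problem}

\paragraph*{Naive relaxation.} As in \cite[Section 2.3]{Bam25}, the assignment LP is
\begin{align}
x(\delta^+(s))&\ge k_s, \label{eq:source}\\
x(\delta^+(v))&\ge k_v\cdot x(\delta^-(v)) &&\forall v\in V\setminus(\{s\}\cup L_\ell), \label{eq:cover}\\
x(\delta^-(v))&\le 1 &&\forall v\in V, \label{eq:pack}\\
0\le x_e&\le 1 &&\forall e\in E. \label{eq:box}
\end{align}
We refer to \eqref{eq:source} and \eqref{eq:cover} as covering constraints, and to \eqref{eq:pack} as packing constraints.

\paragraph*{Sherali-Adams lift-and-project.} One round of the hierarchy \cite{SA90}, denoted SA(1), multiplies each constraint by $x_f$ and by $1-x_f$ for each edge $f$, and then linearizes. It has a variable $y_I$ for each set $I$ of one or two edges. For each constraint $g(x)=g_0+\sum_e g_ex_e\ge0$ of the LP and each $f\in E$, it requires
\begin{equation}\label{eq:sa}
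g_0\,y_{\{f\}}+\sum_e g_e\,y_{\{e,f\}}\ge0
\qquad\text{and}\qquad
g_0\,(1-y_{\{f\}})+\sum_e g_e\,(y_{\{e\}}-y_{\{e,f\}})\ge0 .
\end{equation}
The original constraint is the sum of these two. We use the following standard criterion.

\begin{lemma}\label{lem:sa}
Let $A$ be a random subset of $E$. Suppose that for every edge $f$ and every event $\cE$ of positive probability of the form $\{f\in A\}$ or $\{f\notin A\}$, the vector $x^{\cE}$ given by $x^{\cE}_e=\Prob[e\in A\mid\cE]$ satisfies the assignment LP. Then SA(1) is feasible.
\end{lemma}

\begin{proof}
Set $y_I=\Prob[I\subseteq A]$. The two left-hand sides in \eqref{eq:sa} equal $\Prob[\cE]\cdot g(x^{\cE})$ for $\cE=\{f\in A\}$ and $\cE=\{f\notin A\}$ respectively, and they are $0$ if $\Prob[\cE]=0$.
\end{proof}

\section{A lower bound for one round of Sherali-Adams}\label{sec:proof}

\subsection{The instance}

Fix an integer $k\ge3$ and let $m=k^2+1$. The graph consists of the source $s$ and $m+k+1$ disjoint copies of the following gadget (see Figure~\ref{fig:gadget}).

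\paragraph*{Vertex set.} The gadget has a vertex $a$ in $L_1$ and vertices $b_1,\dots,b_m$ in $L_2$. In $L_3$, it has \emph{private} sinks $t_1,\dots,t_m$ and \emph{public} sinks $c_1,\dots,c_{2k}$.

\paragraph*{Edge set.} The edges of the gadget are $(s,a)$ and, for each $i$, the edges $(a,b_i)$, $(b_i,t_i)$, and $(b_i,c_1),\dots,(b_i,c_{2k})$.

\paragraph*{Required out-degrees.} Every non-sink vertex $v$, including the source, has $k_v=k$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node (s) at (0,0) {$s$};
\node (a) at (2,0) {$a$};
\node (b1) at (4,1) {$b_1$};
\node at (4,0.1) {$\vdots$};
\node (bm) at (4,-1) {$b_m$};
\node (t1) at (7,1.5) {$t_1$};
\node (tm) at (7,-1.5) {$t_m$};
\node (c1) at (7,0.55) {$c_1$};
\node at (7,0.1) {$\vdots$};
\node (c2) at (7,-0.55) {$c_{2k}$};
\foreach \x/\y in {s/a,a/b1,a/bm,b1/t1,bm/tm} {\draw[->] (\x)--(\y);}
\foreach \x/\y in {b1/c1,b1/c2,bm/c1,bm/c2} {\draw[->,dashed] (\x)--(\y);}
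\end{tikzpicture}
\caption{One gadget, with the edges to its public sinks dashed. Different gadgets meet only at $s$.}
\label{fig:gadget}
\end{figure}

\subsection{Feasibility of SA(1)}

\subsubsection{The distribution}

We sample a set $A\subseteq E$ independently in each gadget. The gadget draws a \emph{mode} $J$ uniformly from $\{1,\dots,m+k\}$.
\begin{enumerate}
\item If $J\le m$, it takes the edge $(a,b_J)$ and the $2k$ edges from $b_J$ to the public sinks.
\item If $J>m$, it takes the edge $(s,a)$ and all the edges $(b_i,t_i)$, and it takes each edge $(a,b_i)$ independently with probability $1/k$.
\end{enumerate}
No other edge is taken. Let $d^+(v)$ and $d^-(v)$ be the out-degree and in-degree of $v$ in $A$. Fix an edge $f$ and an event $\cE$ as in Lemma~\ref{lem:sa}. We check that $x^{\cE}$ satisfies the assignment LP. The bounds \eqref{eq:box} hold because its entries are probabilities.

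\subsubsection{Verifying the covering constraints}

\paragraph*{Case 1: $v=s$.} There are $m+k$ gadgets that do not contain $f$, and they are independent of $\cE$. Each of them takes its edge $(s,a)$ with probability $k/(m+k)$. Hence $\Ex[d^+(s)\mid\cE]\ge k$.

\medskip

For every other non-sink vertex $v$, we need
\begin{equation}\label{eq:goal}
\Ex[d^+(v)\mid\cE]\ \ge\ k\cdot\Ex[d^-(v)\mid\cE].
\end{equation}
Let $J$ be the mode of the gadget containing $v$. In Cases 2 and 3, we prove \eqref{eq:goal} after conditioning further on any value of $J$ compatible with $\cE$, which suffices by averaging. Once $J$ is fixed, the only randomness left in this gadget is the independent coin of each edge $(a,b_i)$ when $J>m$. The event $\cE$ says nothing about the coins of edges other than $f$.

\paragraph*{Case 2: $v=a$.} If $J\le m$, then $d^-(a)=0$. If $J>m$, then $d^-(a)=1$, and at least $m-1=k^2$ edges $(a,b_i)$ differ from $f$. Each of these is taken with probability $1/k$, so the expected out-degree is at least $k$.

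\paragraph*{Case 3: $v=b_i$ and $f\ne(a,b_i)$.} If $J\le m$, then $d^+(b_i)=2k\cdot d^-(b_i)$. If $J>m$, then $d^+(b_i)=1$ and the expected in-degree is $1/k$.

\paragraph*{Case 4: $v=b_i$ and $f=(a,b_i)$.} If $\cE=\{f\notin A\}$, then $d^-(b_i)=0$ on $\cE$. If $\cE=\{f\in A\}$, then $d^-(b_i)=1$ on $\cE$, and
\[
\Prob[\cE]=\Prob[J=i]+\frac1k\cdot\Prob[J>m]=\frac{2}{m+k}.
\]
Thus $\Prob[J=i\mid\cE]=1/2$. Since $d^+(b_i)=2k$ when $J=i$, we get $\Ex[d^+(b_i)\mid\cE]\ge k$.

\subsubsection{Verifying the packing constraints}

Only the public sinks have more than one incoming edge in $G$. In $A$, a public sink can only be entered from the vertex $b_J$ of its gadget. So $d^-(v)\le1$ for every $v$ in every outcome, and \eqref{eq:pack} holds under any conditioning.

\subsection{Ruling out integral solutions}

\begin{lemma}\label{lem:integral}
Every $\alpha$-approximate solution $T$ has $\alpha\ge\sqrt k/2$.
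\end{lemma}

\begin{proof}
Let $d=\lceil k/\alpha\rceil\ge1$. The solution enters the vertex $a$ of some gadget, and therefore at least $d$ of its vertices $b_i$. Each of these has only one private sink, so it takes at least $d-1$ public sinks of the gadget. No sink is taken twice, so $d(d-1)\le2k$. As $k\ge3$, this gives $k/\alpha\le d\le1+\sqrt{2k}\le2\sqrt k$.
\end{proof}

\subsection{Connecting the dots}

We have verified the hypothesis of Lemma~\ref{lem:sa}, so SA(1) is feasible. By Lemma~\ref{lem:integral}, its integrality gap is at least $\sqrt k/2$. The graph has depth $3$, and
\[
|V|=1+(m+k+1)(1+2m+2k)=\Theta(k^4),\qquad |E|=(m+k+1)(1+2m+2km)=\Theta(k^5).
\]
Given $n$, the choice $k=\lceil n^{1/4}\rceil$ gives $\Theta(n)$ vertices, required out-degrees at least $n^{1/4}$, and a gap of at least $n^{1/8}/2$. If edges are counted in the size, the choice $k=\lceil n^{1/5}\rceil$ gives size $\Theta(n)$, required out-degrees at least $n^{1/5}$, and a gap of at least $n^{1/10}/2$. This proves Theorem~\ref{thm:main}. \qed

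\section{Future directions}\label{sec:future}

\begin{enumerate}
\item Bamas \cite{Bam25} conjectures that his instances of depth $\ell$ keep a gap of $n^{\Omega(1/\ell)}$ for $\Omega(\ell)$ rounds. Can such a bound be obtained with a construction as simple as ours?

\item The inequalities $x_{(v,w)}\le x(\delta^-(v))$ for $v\ne s$ are valid for arborescences, but are not part of the assignment LP. If they are added before lifting, our instance no longer survives for $k\ge4$. Indeed, after conditioning on an edge $(s,a)$, the $2k$ public sinks would have to absorb at least $(k-1)k$ units. The same count applies to the instance of \cite{Bam25}, by the estimates in Section 4.6 of that paper. Does some instance of depth $3$ keep a polynomial gap for one round on this stronger LP?
\end{enumerate}

\begin{thebibliography}{CCK09}

\bibitem[APV26]{APV26}
Y.~Azar, D.~Panigrahi, and O.~Vardi.
Approximation barriers for Directed Steiner Tree, Santa Claus, and unrelated machine makespan.
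arXiv:2612.30711, 2026.

\bibitem[Bam25]{Bam25}
\'E.~Bamas.
Lift-and-project integrality gaps for Santa Claus.
In \emph{SODA}, 2025. Section and appendix numbers refer to arXiv:2406.18273.

\bibitem[BCG09]{BCG09}
M.~Bateni, M.~Charikar, and V.~Guruswami.
MaxMin allocation via degree lower-bounded arborescences.
In \emph{STOC}, 2009.

\bibitem[BR23]{BR23}
\'E.~Bamas and L.~Rohwedder.
Better trees for Santa Claus.
In \emph{STOC}, 2023.

\bibitem[BS06]{BS06}
N.~Bansal and M.~Sviridenko.
The Santa Claus problem.
In \emph{STOC}, 2006.

\bibitem[CCK09]{CCK09}
D.~Chakrabarty, J.~Chuzhoy, and S.~Khanna.
On allocating goods to maximize fairness.
In \emph{FOCS}, 2009.

\bibitem[Li26]{Li26}
W.~Li.
Constant-factor approximation for generalized max-min degree arborescence in quasi-polynomial time.
arXiv:2612.27203, 2026.

\bibitem[LL22]{LL22}
S.~Li and B.~Laekhanukit.
Polynomial integrality gap of flow LP for Directed Steiner Tree.
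In \emph{SODA}, 2022.

\bibitem[SA90]{SA90}
H.~D. Sherali and W.~P. Adams.
A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems.
\emph{SIAM Journal on Discrete Mathematics}, 3(3):411--430, 1990.

\bibitem[ZK02]{ZK02}
L.~Zosin and S.~Khuller.
On directed Steiner trees.
In \emph{SODA}, 2002.

\end{thebibliography}

\end{document}
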